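# Full strictification of identity types and Bocquet's Morita conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Setting and results

### Definitions

We work in ZFC. Morphisms of categories with families (CwFs) are strict. Every CwF has a *contextual core*, whose contexts are its closed telescopes. The map from the core is bijective on types and terms, and morphisms out of contextual CwFs factor uniquely through it. We therefore state our results for contextual CwFs.

An *identity structure* ("weakly stable weak identity types" in the source paper [B1]) consists of the following data.

* For each $a\in\mathrm{Tm}(\Gamma,A)$, there is a type $\mathrm{Id}_{\Gamma,A,a}$ over $\Gamma.A$ and a term $\mathrm{refl}$ of $\mathrm{Id}_{\Gamma,A,a}[a]$. Pulling back along $\sigma:\Delta\to\Gamma$ gives a telescope $S=(y:A[\sigma],\,p:\mathrm{Id}_{\Gamma,A,a}[\sigma^+])$ with a section $r=(a[\sigma],\mathrm{refl}[\sigma])$. We call $S$ a *singleton at* $a[\sigma]$, with *centre* $r$.
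* For each such $(\Gamma,A,a,\sigma)$, each $P\in\mathrm{Ty}(\Delta.S)$ and each $d:P[r]$, there are terms $J:P$ and $\beta:\mathrm{Id}_{\Delta,P[r],d}[J[r]]$.

We orient $\beta$ throughout as in the weakly stable definition of [B1].

A *model* is a small contextual CwF with an identity structure. It is *stable* if all four operations commute with substitution, with $J,\beta$ depending only on the data pulled back to $\Delta$. It is *computational* if $J[r]=d$ and $\beta=\mathrm{refl}$.

Imposing neither, one or both conditions gives four *theories*. Their morphisms preserve all operations strictly. They are essentially algebraic, so models can be presented by generators and relations, and the forgetful functors have left adjoints.

Write $a\sim b$ if $\mathrm{Id}_{\Gamma,A,a}[b]$ has a term. A *map* $A\to B$ over $\Gamma$ is a term of $B$ over $\Gamma.A$. It is an *equivalence* if it has an inverse up to $\sim$. Following [B1], a CwF morphism $F:C\to E$ between models

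* is a *trivial fibration* if it is surjective on types and on terms over each context;
* is a *weak equivalence* if every type over $F\Theta$ is equivalent to some $FA$ (*type lifting*), and every term of $FA$ is $\sim$ to some $Fa$ (*term lifting*);
* *weakly preserves identity types* if each map $\varphi^F:\mathrm{Id}_{F\Gamma,FA,Fa}\to F\,\mathrm{Id}_{\Gamma,A,a}$, defined by $J$ from $F\,\mathrm{refl}$, is an equivalence.

A model of a theory $\mathbb T$ is *cofibrant* if every trivial fibration of $\mathbb T$-models onto it has a section in $\mathbb T$-models. Cellular models, obtained by successively adjoining types and terms freely, are cofibrant: lift the generators one at a time.

### Previous results

The following is the state of the art as I recall it.

* Lumsdaine and Warren [LW] obtain stability under their exponentiability condition (LF). Their output is computational when their input is.
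* Bocquet [B1, Theorem 3] removes (LF): every model receives a trivial fibration, weakly preserving identity types, from a stable model. The computation rule stays weak, and is lost even if the input had it. In §6 he conjectures that the weakly stable and stable theories are Morita equivalent.
* Conservativity of judgemental computation rules is known assuming uniqueness of identity proofs (Hofmann; Winterhalter; Bocquet [B2]; Kapulkin–Li), and for types built from h-sets (Spadetto). Without such assumptions, [B2] reduces it to an acyclicity condition.
* Kapulkin–Szumiło, Nguyen–Uemura and Cherradi compare models that have judgemental Σ-types with structured ∞-categories. Uemura proves coherence results for ∞-type theories. Van den Berg and Otten–Spadetto relate weak identity types to path categories.

I know of no earlier proof of the following theorems or of Bocquet's conjecture.

### New results

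**Theorem A.** Every model $C$ admits a weak equivalence $j:C\to D$, weakly preserving identity types, to a model that is **both stable and computational**. Moreover, let $F$ be any CwF morphism from $C$ to a stable computational model that weakly preserves identity types. Then $F$ extends along $j$ to a strictly structure-preserving morphism.

**Theorem B.** Let $\mathbb T,\mathbb T'$ be two of the four theories, with $\mathbb T'$ extending $\mathbb T$, and let $L$ be left adjoint to the forgetful functor. For every cofibrant $\mathbb T$-model $C$, the unit $\eta:C\to LC$ is a weak equivalence.

Adding only stability to the weakest theory gives **Bocquet's conjecture**. Adding computation shows that the judgemental rule for $J$ is conservative over the propositional one, over any signature of type and term constants. Neither theorem assumes (LF), truncation, or other type formers.

**Theorem C.** Theorems A and B extend to unit and Σ-types, which can be made stable with judgemental β and η rules. The precise statement is in §8.

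The arrow in Theorem A points the opposite way to Bocquet's. His form of the statement cannot be kept:

**Proposition D.** Some model receives no trivial fibration from any computational model.

Unlike [B1], our proofs are classical. We make no claim about Π-types or universes.

**Method and credit.** We construct a Kan-complex-valued "derived sections" functor on an arbitrary model and glue along it. The construction is in the spirit of Dwyer–Kan resolutions and Henry's homotopy theory of set-valued models. Gluing follows Shulman and Kaposi–Huber–Sattler, and gluing along space-valued sections is the idea of Kapulkin and Sattler's homotopy canonicity proof. Spans of equivalences come from Kapulkin–Lumsdaine. Bocquet's outline also proposes homotopical gluing, with different models.

We use the standard properties of the Kan–Quillen model structure, including right properness and this consequence:

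**(F)** A map between Kan fibrations, lying over a weak equivalence of bases, is a weak equivalence if and only if it is one on the fibres over all vertices.

## 2. Homotopy inside a model

For $B\in\mathrm{Ty}(\Delta)$, let $I_B(x,y)$ be the identity type chosen for the last variable $x$ of $\Delta.B$. For every term $c$, the family $I_B(c,-)$ gives a singleton at $c$.

**Lemma 1.**

(a) The relation $a\sim b$ can be tested in any singleton at $a$. It is an equivalence relation, preserved by substitution and by maps of types.

(b) Put $\pi(\Gamma,A)=\mathrm{Tm}(\Gamma,A)/{\sim}$. A map $\varphi:A\to B$ over $\Gamma$ is an equivalence if and only if $\pi(\Delta,A[\sigma])\to\pi(\Delta,B[\sigma])$ is bijective for all $\sigma:\Delta\to\Gamma$.

*Proof.* (a) The eliminator gives maps in both directions between the families of any two singletons at $a$. This proves the first claim, and hence stability under substitution. By $J$, if $a\sim b$ and $Q(a)$ is inhabited, then so is $Q(b)$. Taking $Q(y)$ to be $I_B(y,a)$, $I_B(c,y)$ and $I_{B'}(fa,fy)$ gives symmetry, transitivity and preservation by $f:B\to B'$.

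(b) Necessity follows from (a). Conversely, surjectivity over $\Gamma.B$ gives $\psi$ with $\varphi\psi\sim\mathrm{id}$. Injectivity over $\Gamma.A$ then gives $\psi\varphi\sim\mathrm{id}$. ∎

Call $f:\Delta\to\Gamma$ a *π-equivalence* if $f^*:\pi(\Gamma,P)\to\pi(\Delta,P[f])$ is bijective for all $P$. These maps compose. If $f$ and $gf$ are π-equivalences, so is $g$.

The next lemma is a weakly stable form of the known fact that based path induction implies its parametrised version (see [B2]).

**Lemma 2.** Every section $s=(b,e)$ of a singleton $S=(y:B,p:I(y))$ at $a$ over $\Delta$ is a π-equivalence.

*Proof.* **Step 1: the centre $r$ is a π-equivalence.** Surjectivity is given by $J$ and $\beta$. If $t[r]\sim t'[r]$, apply $J$ to the type $\mathrm{Id}_{\Delta.S,P,t}[t']$ to get $t\sim t'$.

**Step 2: $s^*$ is bijective for types $Q(y)$ pulled back from $\Delta.B$.** By $J$ there are terms

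* $\mathrm{tr}(x,u,y,q):Q(y)$, in variables $x:B$, $u:Q(x)$, $y:B$, $q:I_B(x,y)$, with $\mathrm{tr}(x,u,x,\mathrm{refl})\sim u$;
* $\bar p:I_B(y,a)$ over $\Delta.S$, with $\bar p[r]\sim\mathrm{refl}$.

Let $t:Q(y)$ be a term over $\Delta.S$. The term $\mathrm{tr}(y,t,a,\bar p)$ and the weakening of $t[r]$ are homotopic at $r$, hence homotopic by Step 1. Put $k(u)=\mathrm{tr}(b,u,a,\bar p[s])$. Restricting along $s$ gives $k\circ s^*=r^*$ on classes. Thus $s^*$ is injective, and this holds for every section of every singleton.

For $u:Q(b)$, consider the term $\mathrm{tr}(b,u,y,q)$ over the singleton $I_B(b,-)$. It restricts to $u$ at the centre, up to $\sim$, and to $k(u)$ at the section $(a,\bar p[s])$. By the injectivity just proved, $k$ is injective on classes. Since $ks^*=r^*$ is bijective, so is $s^*$.

**Step 3: if $c\sim c'$, then $\langle f,c\rangle$ is a π-equivalence if and only if $\langle f,c'\rangle$ is.** These maps are the composites of $\langle f,y\rangle$ with two sections of a singleton at $c$. Step 2 applies to every type pulled back along $\langle f,y\rangle$.

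**Step 4: the general case.** Let $S'=(y,q:I'(y))$ be a singleton at $b$, with centre $r'=(b,\rho)$. By $J$, choose $\varphi:I'\to I$ over $\Delta.B$ with $\varphi(b,\rho)\sim e$. By Step 2, choose $\psi:I\to I'$ with $\psi(b,e)\sim\rho$.

Then $\varphi\psi\sim\mathrm{id}$ by Step 2, testing at $s$, and $\psi\varphi\sim\mathrm{id}$ by Step 1. By Step 3, both composites are π-equivalences of contexts. So in the sequence
$$\pi(P)\to\pi(P[\varphi])\to\pi(P[\varphi\psi])\to\pi(P[\varphi\psi\varphi])$$
both composites of consecutive maps are bijective, and hence all three maps are. Therefore $\varphi$ and $\varphi r'$ are π-equivalences. By Step 3, so is $s$. ∎

A *tower* over $\Theta$ is an iterated extension $Z=\Theta.S_1\cdots S_n$ by singletons, with $n\ge0$. Towers have sections and are stable under pullback. A *homotopy* from $\sigma_0$ to $\sigma_1:\Theta\to\Gamma$ is a tower $Z$ with sections $s_0,s_1$ and a map $h:Z\to\Gamma$ such that $hs_i=\sigma_i$.

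**Lemma 3.**

(a) Every map over $\Theta$ between towers is a π-equivalence.

(b) If $t$ is a term over a tower whose type is pulled back from $\Theta$, then $t[s_0]\sim t[s_1]$ for any two sections.

(c) Given a homotopy as above and $B\in\mathrm{Ty}(\Gamma)$, the types $B[\sigma_0]$ and $B[\sigma_1]$ are equivalent.

(d) Given also $b_0:B[\sigma_0]$, there is $b_1:B[\sigma_1]$ with the following property. For every $b\sim b_1$, after extending the tower, $h$ lifts to a homotopy from $\langle\sigma_0,b_0\rangle$ to $\langle\sigma_1,b\rangle$.

*Proof.* (a) First treat sections, by induction on the tower. A section of $Z.S$ has the form $s^+t$, where $s$ is a section of $Z$ and $t$ is a section of $S[s]$. Since $s^+r=rs$, cancellation shows that $s^+$ is a π-equivalence. Lemma 2 handles $t$. For a general map, precompose with a section of its domain and cancel.

(b) The term $t$ and the weakening of $t[s_0]$ agree at $s_0$, so they are homotopic by (a).

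(c) Apply (a) over $\Theta.(u:B[\sigma_0])$ to get $t(u,z):B[h]$ with $t(u,s_0)\sim u$. After any substitution, the map $u\mapsto t(u,s_1)$ induces the bijection $s_1^*(s_0^*)^{-1}$. Apply Lemma 1(b).

(d) Choose $t:B[h]$ with $t[s_0]\sim b_0$, and put $b_1=t[s_1]$. Extend $Z$ by a singleton $(y,p)$ at $t$. Extend the sections by $b_0$ and $b$ with their witnesses, and use $\langle h,y\rangle$. ∎

## 3. Simplicial resolutions

A functor $G:C\to\mathbf{sSet}$ is *exact* if

* it preserves the terminal object and the substitution pullbacks of projections $\Gamma.A\to\Gamma$;
* it sends these projections to Kan fibrations;
* it sends singleton projections $\Delta.S\to\Delta$ to trivial Kan fibrations.

An exact functor sends homotopic maps to simplicially homotopic maps, because any two sections of a trivial fibration are homotopic. For a vertex $x\in G\Theta$, write $G_x(A)$ for the fibre of $G(\Theta.A)$ over $x$.

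**Proposition 4.** For every model $C$ and context $\Theta$ there are an exact functor $H$ and a vertex $\theta\in H\Theta$ such that:

(a) for every exact $G$ and vertex $x\in G\Theta$, some natural map $H\to G$ sends $\theta$ to $x$;

(b) each $H_n:C\to\mathbf{Set}$ is a filtered colimit of representables;

(c) evaluation at $\theta$ gives bijections $\pi(\Theta,A)\cong\pi_0H_\theta(A)$.

We call $(H,\theta)$ a *resolution at* $\Theta$.

*Proof.* **Construction.** Let $\mathcal M$ be the category of functors $C\to\mathbf{Set}$ preserving the terminal object and the substitution pullbacks. It is locally finitely presentable, its filtered colimits are pointwise, and it contains each $h^\Gamma=C(\Gamma,-)$.

In the category of simplicial objects of $\mathcal M$, consider the maps
$$(\partial\Delta^n\cdot h^{\Gamma.S})\sqcup_{\partial\Delta^n\cdot h^\Gamma}(\Delta^n\cdot h^\Gamma)\longrightarrow\Delta^n\cdot h^{\Gamma.S},\tag{1}$$
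where $S$ is a singleton and the dot denotes degreewise copower. By Yoneda, an object $G$ is injective for these maps exactly when every $G(\Gamma.S)\to G\Gamma$ is a trivial fibration.

The small object argument gives a relative cell complex from the constant object $h^\Theta$ to an injective object $H$. This defines $\theta$. Extending cell by cell proves (a).

We claim that each $H_m$ is, under $h^\Theta$, a filtered colimit of objects $h^Z$ with $Z$ a tower over $\Theta$. The class of such colimits is closed under filtered colimits, since the $h^Z$ are finitely presentable under $h^\Theta$.

The class is also closed under pushout along $h^\Gamma\to h^{\Gamma.S}$. Indeed, the attaching map factors through a stage, and the pushout at a stage $f:Z\to\Gamma$ is $h^{Z.S[f]}$ by Yoneda. In each degree, (1) is a pushout of a finite coproduct of maps $h^\Gamma\to h^{\Gamma.S}$. This proves the claim, and (b).

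Concretely, every element of $H_m\Gamma$ has the form $f\cdot z$, where $f:Z\to\Gamma$ and $z\in H_mZ$ is the canonical element of a stage, lying over $\theta$. Finitely many elements can be represented at one stage. Finitely many equations between them become equations of morphisms at a later stage. We call passing to a later stage *refining*.

**Projections go to Kan fibrations.** Call an inclusion of simplicial sets *good* if it lifts against every $H(\Gamma.A)\to H\Gamma$. Good inclusions are closed under pushout and composition.

(i) Let $X\subset Y$ and $\gamma:Y\to H\Gamma$. Let $x$ and $y$ be lifts of $\gamma$ to $H(\Gamma.A)$, defined on $Y$ and $X$ respectively. *If $(x|_X,y)$ lifts to $H(\Gamma.A.A.I_A)$, then $y$ extends to a lift on $Y$.* This follows by lifting against the trivial fibration $H(\Gamma.A.A.I_A)\to H(\Gamma.A)$.

(ii) *Every vertex inclusion $v:\Delta^0\to\Delta^n$ is good.* Let $\gamma=f\cdot z\in H_n\Gamma$, and let $y$ lift $v^*\gamma$. Represent $(v^*z,y)\in H_0(Z.A[f])$ as $\langle w,b\rangle\cdot z_0$. After refining, $w:Z_0\to Z$ is a map of towers over $\Theta$.

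By Lemma 3(a), there is $a:A[f]$ with $a[w]\sim b$. Apply (i) to $x=\langle f,a\rangle\cdot z$, using the witness of $a[w]\sim b$ evaluated at $z_0$.

(iii) *If $X_0\subset X_1\subset X_2$, and both $X_0\subset X_1$ and $X_0\subset X_2$ are good, then $X_1\subset X_2$ is good.* Given a lift $y$ on $X_1$, extend $y|_{X_0}$ to a lift $x$ on $X_2$. On $X_0$, reflexivity lifts $(x,y)$ to $H(\Gamma.A.A.I_A)$. Extend this lift to $X_1$ and apply (i).

(iv) *Horn inclusions are good.* Use induction on $n$. The inclusion $\{k\}\subset\Lambda^n_k$ is a composite of pushouts of lower-dimensional horn inclusions: attach the proper faces containing $k$ in order of dimension. Now apply (ii) and (iii) to $\{k\}\subset\Lambda^n_k\subset\Delta^n$. (This kind of cancellation argument is familiar from Joyal–Tierney.)

Thus $H$ is exact.

**Proof of (c).** Evaluation respects $\sim$, because singletons have contractible fibres.

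A vertex of $H_\theta(A)$ is $f\cdot z$, with $f:Z\to\Theta.A$ over $\Theta$ after refining. Let $s$ be a section of $Z$. The fibre of $HZ$ over $\theta$ is contractible, so $f\cdot z$ is connected to $fs\cdot\theta$. This proves surjectivity.

Suppose an edge $f\cdot z$ of the Kan complex $H_\theta(A)$ joins the values of $a_0$ and $a_1$, again with $f$ over $\Theta$. Represent the endpoints of $z$ by maps $w_i:Z_0\to Z$. After refining, these lie over $\Theta$, and $fw_i$ is the weakening of $a_i$. Composing with a section of $Z_0$ and applying Lemma 3(b) gives $a_0\sim a_1$. ∎

**Lemma 5.**

(a) A map $\varphi:A\to B$ over $\Gamma$ is an equivalence if and only if $G(\Gamma.A)\to G(\Gamma.B)$ is a weak equivalence for every exact $G$.

(b) A CwF morphism $F$ between models weakly preserves identity types if and only if $GF$ is exact for every exact $G$.

*Proof.* (a) Exact functors preserve homotopies, which gives necessity. Conversely, given $\sigma:\Theta\to\Gamma$, take a resolution at $\Theta$. By (F) and Proposition 4(c), $\pi(\Theta,A[\sigma])\to\pi(\Theta,B[\sigma])$ is bijective. Apply Lemma 1(b).

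(b) Only the singleton condition is at issue, and by pullback it suffices to check it for the singleton $S$ chosen for each $(\Gamma,A,a)$. The map $G\varphi^F$ goes, over $GF\Gamma$, from a trivial fibration to the fibration $GF(\Gamma.S)\to GF\Gamma$. It is a weak equivalence exactly when the latter is trivial. Apply (a). ∎

## 4. Gluing

### Kan types

Fix an infinite cardinal $\lambda=\lambda^{\aleph_0}$, large enough for the resolutions in use. A *Kan type* over a simplicial set $X$ is a presheaf $A$ on its category of simplices such that $X.A\to X$ is a Kan fibration. We require its values to have hereditary cardinality at most $\lambda$.

Kan types and their sections form a CwF $K$. It has the usual Σ-types and fibrewise path types $\mathrm{Path}$, both strictly stable. Based path spaces are trivial fibrations. We identify telescopes in $K$ with their Σ-types by the canonical natural isomorphisms.

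**Lemma 6.** Let $i:Y_0\to Y$ be a map of Kan types over $X$ that is injective and a weak equivalence on vertex fibres. Let $P$ be a Kan type over $X.Y$, and let $d:P[i]$. One can choose terms $\mathrm{ext}(d):P$ with $\mathrm{ext}(d)[i]=d$, naturally in $X$.

*Proof.* This is Voevodsky's universal-lifting argument. All the hypotheses can be checked over individual simplices of $X$. The data are therefore classified by the simplicial set whose $n$-simplices are such data over $\Delta^n$. In the universal case, $i$ is a trivial cofibration by (F). Choose an extension there and pull it back. ∎

In particular, the lemma applies to any section of a trivial fibration.

A *pseudomorphism* of CwFs acts strictly naturally on types and terms, but preserves the empty context and extensions only up to the canonical comparison isomorphisms. A pseudomorphism $F$ with contextual domain is isomorphic to a strict morphism $F^s$. To see this, define $i_\Gamma:F^s\Gamma\cong F\Gamma$ recursively, with $F^sA=(FA)[i_\Gamma]$. We make this replacement without comment.

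Every resolution $H$ is a pseudomorphism to $K$. By Proposition 4(b), the functor $P\mapsto P\otimes_CH$ from presheaves on $C$ to simplicial sets preserves pullbacks. It sends $C(-,\Gamma)$ to $H\Gamma$. Hence
$$H(\Gamma.A)\cong H\Gamma\times_{\mathrm{Ty}\otimes H}(\mathrm{Tm}\otimes H),$$
where $\mathrm{Tm}$ is the presheaf of all terms. Defining $HA$ by the fibres of $\mathrm{Tm}\otimes H\to\mathrm{Ty}\otimes H$ gives strictly natural actions on types and terms. So we may regard resolutions as exact CwF morphisms to $K$.

### The glued model

Let $E$ be a model and $G:E\to K$ an exact CwF morphism. Let $\mathrm{Gl}(G)$ be the contextual core of the following CwF, where reindexing along $g$ is left implicit.

* Contexts are triples $(\Gamma,\Gamma',g:\Gamma'\to G\Gamma)$. Morphisms are pairs $(\sigma,\sigma')$ commuting with $g$.
* Types are pairs $(A,A')$, with $A\in\mathrm{Ty}(\Gamma)$ and $A'$ a Kan type over $\Gamma'.GA$.
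* Terms are pairs $(a,a')$, with $a:A$ and $a':A'[Ga]$.
* Context extension is $(\Gamma.A,\ \Gamma'.GA.A')$.

For every glued telescope $T$, induction on its length shows that
$$(\Gamma.T)'\longrightarrow\Gamma'\times_{G\Gamma}G(\Gamma.T)\tag{2}$$
is a Kan fibration. By two-out-of-three, it is trivial whenever $(\Gamma.T)'\to\Gamma'$ and $G(\Gamma.T)\to G\Gamma$ are weak equivalences.

**Proposition 7.** If $E$ is a model of one of the four theories, so is $\mathrm{Gl}(G)$. The projection to $E$ preserves the structure strictly, and the functor $(-)'$ is exact.

*Proof.* Given $(a,a'):(A,A')$, form the Kan type over $\Gamma'$
$$Y=\sum_{y:GA}\ \sum_{y':A'(y)}G\,\mathrm{Id}_{\Gamma,A,a}(y),\qquad\text{with point }c=(Ga,a',G\,\mathrm{refl}).$$
Put $\mathrm{Id}'(y,y',p)=\mathrm{Path}_Y(c,(y,y',p))$, and let $\mathrm{refl}'$ be the constant path. The primed part of any singleton is then a based path space. So it is a trivial fibration, with section $r'$.

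Consider an elimination problem $(P,P'),(d,d')$ over $(\Delta,\Delta')$. Let $J,\beta$ be the solution chosen in $E$, and let $S_d$ be the singleton chosen at $d$. By exactness, $GS_d$ is a trivial fibration over $\Delta'$. Over it consider
$$Q(y,p)=\sum_{y':P'[r'](y)}\mathrm{Id}'_{(d,d')}(y,y',p).$$
This type has the term $(d',\mathrm{refl}')$ at the centre. Extend that term by Lemma 6 and evaluate at $(G(J[r]),G\beta)$. Call the result $(e',\beta')$.

Apply Lemma 6 again to extend $e'$ along $r'$ to a term $J':P'[GJ]$. Since $J'[r']=e'$, the pairs $(J,J')$ and $(\beta,\beta')$ have the required types.

If $E$ is computational, the evaluation takes place at the centre. Then $J'[r']=d'$ and $\beta'=\mathrm{refl}'$. If $E$ is stable, every ingredient commutes with substitution, so the glued structure is stable. Exactness of $(-)'$ follows from the descriptions of extensions and singletons. ∎

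## 5. Two lifting criteria

In this section $F:C\to E$ weakly preserves identity types. For $\Theta\in C$, choose resolutions $(H,\theta)$ at $\Theta$ and $(G,\bar\theta)$ at $F\Theta$. Lemma 5(b) and Proposition 4(a) give
$$\alpha:H\to GF,\qquad\alpha\theta=\bar\theta.\tag{3}$$

**Lemma 8.** Suppose there are functors $X:E\to\mathbf{sSet}$ and $R:C\to\mathbf{sSet}$ sending projections to Kan fibrations, and natural maps
$$g:X\to G,\qquad u:R\to H,\qquad w:R\to XF,\qquad gw=\alpha u.$$
Suppose that $w$ is an objectwise weak equivalence and that $\theta=u\rho$ for some vertex $\rho$. Then $F$ satisfies term lifting over $\Theta$.

*Proof.* Let $t$ be a term of $FA$ over $F\Theta$. Its value at $w\rho$ is a vertex of $X_{w\rho}(FA)$, which $g$ sends to the value of $t$ at $\bar\theta$.

By (F), $R_\rho(A)\to X_{w\rho}(FA)$ is a weak equivalence. Since $gw=\alpha u$, the class of $t$ lies in the image of $\pi_0H_\theta(A)\to\pi_0G_{\bar\theta}(FA)$. By Proposition 4(c), this map is $F:\pi(\Theta,A)\to\pi(F\Theta,FA)$. ∎

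Call $B\in\mathrm{Ty}_E(\Xi)$ *reachable* if, for every $\Theta$ and every $\sigma:F\Theta\to\Xi$, the type $B[\sigma]$ is equivalent to some $FA$ with $A\in\mathrm{Ty}(\Theta)$.

**Lemma 9.** Suppose $F$ satisfies term lifting. Then the reachable types, the contexts built from them, and all their terms and substitutions form a submodel of $E$ containing the image of $F$.

*Proof.* Reachability is clearly stable under substitution.

Every $\sigma:F\Theta\to F\Gamma$ is homotopic to some $F\tau$. This follows by induction on $\Gamma$, using Lemma 3(d) and applying term lifting to $b_1$. By Lemma 3(c), every $FA$ is therefore reachable.

It remains to treat identity types of reachable types. After substitution, we have a singleton $(y:B,p:I)$ at some $b_0$ over $F\Theta$, a term $b_1:B$, and an equivalence $\varphi:B\to FA$. We must show that $I[b_1]$ is equivalent to a type in the image of $F$.

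Put $Q(y)=(FI_A)(\varphi b_0,\varphi y)$. Since $Q(b_0)$ is inhabited, $J$ gives a map $I\to Q$. For any exact $G$, the map
$$G(F\Theta.B.Q)\to G\big(F\Theta.(z:FA).(FI_A)(\varphi b_0,z)\big)$$
is a pullback of $G\varphi$ along a fibration, hence a weak equivalence. Its target is a trivial fibration over $GF\Theta$, because $GF$ is exact.

So both $G(F\Theta.B.I)$ and $G(F\Theta.B.Q)$ project to $GF\Theta$ by weak equivalences. By Lemma 5(a), $I\to Q$ is an equivalence. Finally, $Q[b_1]$ is a substitution instance of the reachable type $FI_A$. ∎

## 6. Proof of Theorem A

**Construction.** Let $F:C\to E$ be any CwF morphism to a stable computational model. For $(\Gamma,A,a)$ in $C$, with chosen singleton $S$, form the tower
$$Z^F=F\Gamma.\big(y:FA,\ q:\mathrm{Id}(Fa,y)\big).\big(p:F\,\mathrm{Id}_{\Gamma,A,a}(y),\ e:\mathrm{Id}(\varphi^Fq,p)\big).$$
Let $m^F:Z^F\to F(\Gamma.S)$ forget $q$ and $e$. After exchanging $q$ and $p$, this is the projection of a telescope.

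Let $D$ be the stable computational model freely generated by a CwF morphism $j:C\to D$ and a section of every $m^j$. If $F$ weakly preserves identity types, then homotopy inverses of the $\varphi^F$ give sections of the $m^F$. This proves the extension property.

For exact $G$ on $D$, the chosen section exhibits $Gj(\Gamma.S)\to Gj\Gamma$ as a retract of the trivial fibration $GZ^j\to Gj\Gamma$. So $Gj$ is exact. By Lemma 5(b), $j$ weakly preserves identity types.

**Term lifting.** Fix $\Theta$, and take $\alpha:H\to Gj$ as in (3). We define a pseudomorphism over $j$ into the glued CwF, using mapping path spaces:
$$\Gamma'=H\Gamma\times_{Gj\Gamma}(Gj\Gamma)^{\Delta^1},$$
with $g$ given by the free endpoint. For $(h,\omega)\in\Gamma'$ and $y\in GjA$ over that endpoint, let $A'((h,\omega),y)$ consist of an element $x\in HA(h)$ and a section of $GjA$ over $\omega$ from $\alpha x$ to $y$. A term $a$ gives the pair $(Ha(h),(Gja)[\omega])$.

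These definitions are strictly natural, and $(\Gamma.A)'\cong\Gamma'.GjA.A'$. The type $A'$ is Kan, since its projection is the composite of a pullback of the Kan fibration
$$Gj(\Gamma.A)^{\Delta^1}\to Gj(\Gamma.A)^{\partial\Delta^1}\times_{(Gj\Gamma)^{\partial\Delta^1}}(Gj\Gamma)^{\Delta^1}$$
with a pullback of $H(\Gamma.A)\to H\Gamma$.

We obtain a CwF morphism $k:C\to\mathrm{Gl}(G)$ over $j$. Constant paths give a natural weak equivalence $w:H\to(k-)'$ with $gw=\alpha$.

Both $(-)'$ and $G$ send the tower projection $Z^k\to k\Gamma$ to a weak equivalence. Both also send $k(\Gamma.S)\to k\Gamma$ to one, since $H$ and $Gj$ are exact. Hence both send $m^k$ to a weak equivalence. The map (2) for $m^k$ is thus a trivial fibration, so the chosen section of $m^j$ lifts to a section of $m^k$.

By Proposition 7 and the universal property of $D$, the morphism $k$ extends to $\bar k:D\to\mathrm{Gl}(G)$. By uniqueness, $\bar k$ is a section of the projection. Apply Lemma 8 with $X=(\bar k-)'$, $R=H$ and $u=\mathrm{id}$.

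**Type lifting.** The submodel of Lemma 9 contains the image of $j$, the contexts $Z^j$ and the chosen sections. By the universal property, its inclusion into $D$ has a section. So every type is reachable, and taking $\sigma=\mathrm{id}$ gives type lifting. ∎

## 7. Proof of Theorem B

Put $E=LC$. Since $\eta$ preserves singletons, it weakly preserves identity types by Lemma 5(b). Fix $\Theta$ and take $\alpha:H\to G\eta$ as in (3).

This time we need a lift $C\to\mathrm{Gl}(G)$ that preserves the identity structure strictly. We obtain it from a second gluing.

**The second gluing.** By Proposition 7, $\mathrm{Gl}(G)$ is a $\mathbb T'$-model. The componentwise pullback $C\times_E\mathrm{Gl}(G)$ is therefore a $\mathbb T$-model. Define a pseudomorphism $N$ from it to $K$ by
$$N(\Gamma,\Gamma')=H\Gamma\times_{G\eta\Gamma}\Gamma',\qquad N(A,A')=\sum_{x:HA}A'(\alpha x),\qquad N(a,a')=(Ha,a').$$

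It is exact. Indeed, the image of a singleton projection factors as
$$N(\Gamma.S)\to N\Gamma\times_{H\Gamma}H(\Gamma.S)\to N\Gamma.$$
The first map is a pullback of (2) for $S$, and the second is a pullback of $H(\Gamma.S)\to H\Gamma$. Both are trivial fibrations.

Thus $\mathrm{Gl}(N)$ is a $\mathbb T$-model. Each of its contexts gives a span
$$H\Gamma\xleftarrow{\ u\ }R_\Gamma\xrightarrow{\ w\ }\Gamma',\qquad\alpha u=gw.$$
All three entries are exact functors of the context. The map $u$ is a Kan fibration, by (2) for the two gluings.

Call a type *balanced* if $u$ and $w$ induce weak equivalences on its fibres over every vertex of $R_\Gamma$. This condition is stable under substitution. Call a context *balanced* if $u$ and $w$ are weak equivalences. By (F), a type over a balanced context is balanced exactly when the extended context is.

By exactness, a singleton extension of a balanced context is balanced. Hence identity types of balanced types over balanced contexts are balanced. The balanced types, the contexts built from them, and all their terms and substitutions form a $\mathbb T$-submodel $\mathcal B\subset\mathrm{Gl}(N)$.

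**Claim: $\mathcal B\to C$ is a trivial fibration.** Fix a context $(\Gamma,\Gamma',R)$ of $\mathcal B$.

*Types.* Given $A\in\mathrm{Ty}(\Gamma)$, put $P=R.HA$ and $Q=\Gamma'.G\eta A$. Factor the map $(w,\alpha):P\to Q$ as a weak equivalence followed by a Kan fibration:
$$P\xrightarrow{\sim}Q.A'\to Q.$$
Factor the resulting graph map in the same way:
$$P\xrightarrow{\sim}R_{\Gamma.A}\to P\times_QQ.A'\cong R.N(A,A').$$
The small object argument keeps cardinalities at most $\lambda$, so both fibrations are represented by Kan types. They define a lift of $A$.

The map $P\to H(\Gamma.A)$ is a weak equivalence by right properness. By two-out-of-three, both legs out of $R_{\Gamma.A}$ are weak equivalences. So the lift is balanced.

*Terms.* Let $(A,A',A^R)$ be balanced and let $a:A$. Put $Y=\Gamma'.A'[G\eta a]$. The Kan fibration $R_{\Gamma.A}\to R.HA$ is trivial, by balancedness and (F). Its pullback along $Ha$ is a trivial fibration $V\to R$, which factors through a Kan fibration $V\to w^*Y$.

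Choose a section $b$ of $V\to R$. It induces a map $b':R\to Y$ over $\Gamma'$. In $\mathbf{sSet}/\Gamma'$, the object $Y$ is fibrant and $w:R\to\Gamma'$ is a weak equivalence between cofibrant objects. So there is a section $a'$ of $Y$ with $b'$ homotopic to $a'w$ over $\Gamma'$.

Lift this homotopy along $V\to w^*Y$, starting at $b$. Its end is a term $a^R:A^R[Ha,a']$. Then $(a,a',a^R)$ lifts $a$, which proves the claim.

**Conclusion.** Since $C$ is cofibrant, $\mathcal B\to C$ has a section. This gives a $\mathbb T$-morphism $k:C\to\mathrm{Gl}(G)$ over $\eta$, an exact functor $R$ on $C$, and natural weak equivalences $u:R\to H$ and $w:R\to(k-)'$ with $gw=\alpha u$. The map $u_\Theta$ is a trivial fibration, so $\theta$ lies in its image.

By adjunction, $k$ extends to a $\mathbb T'$-morphism $\bar k:E\to\mathrm{Gl}(G)$. By uniqueness, it is a section of the projection. Lemma 8 with $X=(\bar k-)'$ gives term lifting.

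Finally, $\eta$ factors through the submodel of reachable types, by Lemma 9. By adjunction that submodel is all of $E$, which gives type lifting. ∎

## 8. Unit and Σ-types

A *Σ-structure* on a model assigns to every telescope $T$ of length $0$ or $2$ over $\Gamma$ a type $\Sigma_T$ and a map $c:\Gamma.T\to\Gamma.\Sigma_T$ over $\Gamma$. For every substitution instance of $c$, every motive $P$ and every $d:P[c]$, it provides a term $\mathrm{split}:P$ and a witness $\beta$ of $d\sim\mathrm{split}[c]$.

Consider three successively stronger theories:

1. models with a Σ-structure;
2. those in which all operations are stable;
3. those in which, moreover, identity types are computational, $c$ is invertible, $\mathrm{split}=d[c^{-1}]$ and $\beta=\mathrm{refl}$.

The third is Martin-Löf type theory with identity, unit and Σ-types, including η for the last two.

**Theorem C.** Theorem A holds with $C$ a model of theory 1, and with $D$ and the target of $F$ models of theory 3. Theorem B holds for any two of these three theories.

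*Proof.* **Exact functors send $c$ to a weak equivalence.** Step 1 of Lemma 2 shows that $c$ is a π-equivalence. We construct $v:\Gamma.\Sigma_T\to\Gamma.T$ and a homotopy from $\mathrm{id}$ to $vc$, both over $\Gamma$, one component at a time. At each step, apply Lemma 3(d) to the next variable of $T$, and use surjectivity of $c^*$ to choose the next component of $v$.

Composing this homotopy with $c$ and applying Lemma 3(b) gives $c\sim cvc$. Injectivity of $c^*$ gives $\mathrm{id}\sim cv$. Hence every exact functor sends $c$ and $v$ to weak equivalences. The same argument applies to substitution instances of $c$.

**Proposition 7 extends.** For theory 3, let $\Sigma_T'$ be the Σ-type of the primed components of $T$, reindexed along $Gc^{-1}$. Then $c'$ is invertible, the construction is stable, and the remaining operations are forced.

For theories 1 and 2, regard $(\Gamma.T)'$ as a Kan type $Y_0$ over $\Gamma'$. Let $m:Y_0\to G\Sigma_T$ be induced by $Gc$, and put
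$$\Sigma_T'(z)=\sum_{t:Y_0}\mathrm{Path}(mt,z),\qquad c'(t)=(mt,t,\text{constant path}).$$
The map $c'$ is injective and a fibrewise weak equivalence. Given an elimination problem, construct $(e',\beta')$ as in Proposition 7, with $\mathrm{split}[c]$ in place of $J[r]$. Then extend $e'$ along $c'$ by Lemma 6. This construction is stable when the base is.

**The submodel $\mathcal B$ is closed under Σ.** The three exact functors in the span send $c$ to weak equivalences. So $\Gamma.\Sigma_T$ is balanced whenever $\Gamma.T$ is.

**Reachable types are closed under Σ.** Let $T$ be a telescope of reachable types over $\Xi$, and let $\sigma:F\Theta\to\Xi$. Applying reachability to each component in turn gives a telescope $T_0$ over $\Theta$ and a map $\varphi:F(\Theta.T_0)\to F\Theta.T[\sigma]$ over $F\Theta$. By Lemma 5(a) and right properness, exact functors send $\varphi$ to a weak equivalence. They therefore do the same to
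$$c[\sigma]\circ\varphi\circ Fv:\ F\Sigma_{T_0}\to\Sigma_T[\sigma],$$
which is an equivalence by Lemma 5(a). The same formula shows that $F\Sigma_{T_0}\simeq\Sigma_{FT_0}$, so Σ-types are automatically preserved up to equivalence.

With these closure properties, §§6 and 7 apply unchanged, with the free models formed in the enlarged theories. ∎

## 9. Proof of Proposition D

We use the normal form theorem of [B1, §2.4]. In a freely generated CwF, types and terms have unique normal forms. A type is a generating type applied to terms. A term is either a variable or a generating term applied to terms.

Let $C$ be the model freely generated by a closed type $A$ and a family $B(x)$ over it. Its underlying CwF is freely generated. Indeed, the operations of an identity structure satisfy no equations, so their values can be adjoined as new generators in $\omega$ stages.

Suppose $F:D\to C$ is a trivial fibration with $D$ computational. Lift $A$ and $B$ to $D$. In the context
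$$(x:A,\ u:B(x),\ y:A,\ p:I_A(x,y)),$$
the eliminator gives a term $t:B(y)$ with $t[r]=u$.

Thus $(Ft)[Fr]$ is the variable $u$. Substitution preserves a generating head symbol, so $Ft$ is itself a variable. The substitution $Fr$ sends $x$ and $y$ to $x$, and sends $p$ to a term weakened from the context $(x:A)$. Hence $Ft=u$.

Comparing types gives $B(x)=B(y)$ in $C$, which contradicts uniqueness of normal forms. ∎

## References

* [B1] R. Bocquet, *Strictification of weakly stable type-theoretic structures using generic contexts*, TYPES 2021, LIPIcs 239.
* [B2] R. Bocquet, *Coherence of strict equalities in dependent type theories*, arXiv, 2020.
* [LW] P. LeF. Lumsdaine and M. A. Warren, *The local universes model: an overlooked coherence construction for dependent type theories*, ACM Trans. Comput. Logic, 2015.

The other attributions are from memory and are given for credit only. The proofs rely only on standard facts about simplicial sets and locally presentable categories and, in §9, on the normal form theorem of [B1].
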